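\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}

\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Av}{\mathcal A_{S,T}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\demo}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\remark}{\medskip\noindent{\sc Remark.} }

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Particle Displacement and Zonal Flows\\ on a Rotating Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M.~Taylor's theorem that a zonal Euler flow on a
rotating surface of revolution is stable in $H^1$ if its absolute vorticity
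is strictly monotone in latitude. One elementary inequality is integrated
along the particle flow. No Lyapunov functional is constructed, and the
vorticity profile is never inverted. The proof needs neither strict
monotonicity nor positive curvature. We also reprove Taylor's estimate on time
averages of solutions, and use the stability theorem to improve its rate from
$|\Omega|^{\theta-1}$ to $|\Omega|^{-1}$, where $\Omega$ is the rotation
parameter.
\end{abstract}

\noindent{\bf Contents}

\smallskip
\noindent 1. Introduction

1.1. Comparison with earlier proofs

\noindent 2. Surfaces of revolution

2.1. The functions $\xi$ and $\chi$

2.2. Conservation laws

\noindent 3. Stability of zonal solutions

3.1. The stability estimate

3.2. Further results on stability

\noindent 4. Time averages

4.1. Bounds on the velocity

4.2. The non-zonal part of a time average

\section{Introduction}\label{c1}
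\numberwithin{equation}{section}

Let $M\subset\RR^3$ be a smooth surface, diffeomorphic to $S^2$ and invariant
under rotation about the $x_3$-axis. Write $\nu$ for its outward unit normal,
and set $\chi=e_3\cdot\nu$ and $Jv=\nu\times v$. When $M$ spins about its
axis, an ideal fluid on $M$ obeys
\beq
\frac{\pa u}{\pa t}+\nabla_uu=\Omega\chi Ju-\nabla p,\qquad \dv u=0,
\label{euler}
\eeq
where the constant $\Omega$ is proportional to the angular velocity. The
vorticity is $w=\rot u=-\dv Ju$, and the absolute vorticity is
$q=w-\Omega\chi$.

A function on $M$ is called zonal if it is rotation invariant. Each smooth
zonal $f_*$ gives a stationary solution $u_*=J\nabla f_*$, with vorticity
$w_*=\Delta f_*$. Latitude is conveniently measured by the function $\xi$ for
which $2\pi\xi$ is, up to a constant, the area of the cap bounded by a
parallel. We can then write
\beq
w_*-\Omega\chi=Q(\xi).
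\label{profile}
\eeq
The main theorem of Taylor \cite[Theorem 4.1.1]{T} says that, if $M$ has
positive Gauss curvature and
\beq
|Q'|\ge b>0,
\label{strict}
\eeq
then $u_*$ is stable in $H^1(M)$. That is, a solution that starts close enough
to $u_*$ in $H^1$ stays within any prescribed $H^1$-distance of it. A second
result \cite[Proposition 3.2.3]{T}, prompted by work of Cheng and Mahalov
\cite{CM} on the sphere, shows that time averages of arbitrary solutions are
zonal up to an error $O(|\Omega|^{\theta-1})$ in a weak norm, for each
$\theta\in(0,1)$.

This note has two aims.

\medskip\noindent
(A) Prove the stability theorem by a direct estimate, assuming only that $Q$
is monotone.

\medskip\noindent
(B) Recover the estimate on time averages, and show that the loss of
$|\Omega|^\theta$ can be avoided.

\medskip
The plan is as follows. Section \ref{c2} describes the geometry and derives
two identities for $\eta=\xi\circ\Phi_t$, where $\Phi_t$ is the flow of $u$.
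Thus $\eta(x)$ is the latitude at time $t$ of the particle that started at
$x$. In \S\ref{c3} we combine these identities to get
\beq
\|Q(\eta)-Q(\xi)\|^2\le 2\sup|Q'|\;\|w(0)-w_*\|\;\|\eta-\xi\|.
\label{keyintro}
\eeq
Here and below, an unmarked norm is that of $L^2(M)$. Stability follows at
once, because the left side of \eqref{keyintro} is quadratic in the
displacement and the right side is linear in it. Section \ref{c4} treats (B),
using the stability of the state of rest.

By a solution we mean a solution $u\in C([0,T_*),H^s(M))$ of \eqref{euler},
with $s>2$, as in \cite{T}. Our estimates hold on any such interval, with
constants independent of $T_*$. That one can take $T_*=\infty$ is a separate
theorem \cite[\S2]{T}, which we neither reprove nor use. No other result of
\cite{T} is assumed.

\numberwithin{equation}{subsection}
\subsection{Comparison with earlier proofs}\label{c1s1}

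The proof in \cite{T} follows Arnold's method. It combines the energy, the
angular momentum and a Casimir $\int\varphi(q)$. The function $\varphi$ is
found by inverting $Q$, and the multiplier of the momentum is taken large to
make the second variation positive. Constantin and Germain
\cite[Theorem 6]{CG} give a more direct proof for $S^2$, also by Arnold's
approach.

The shortest earlier argument we know, and the closest to ours, is that of
McIntyre and Shepherd \cite{MS}, used on the sphere in \cite{S}. It carries
over to $M$ and does not need the energy. Assuming \eqref{strict}, one inverts
$Q$ and continues the inverse beyond the range of $Q$, since a perturbed
vorticity can leave that range. One integrates the inverse to obtain a Casimir
density, subtracts the momentum, and bounds the resulting invariant above and
below by multiples of $\|w-w_*\|^2$. This requires two-sided bounds on $Q'$.
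Monotone flows on $S^2$ were also studied by Caprino and Marchioro \cite{CaM}.
Cao, Wang and Zuo \cite[Theorem 5.10]{CWZ} prove stability of all monotone
$L^p$ profiles on $S^2$, by variational and compactness arguments on
rearrangement classes.

We use the same conservation laws as \cite{MS}, but apply them to the latitude
of a particle instead of its vorticity. Since $\eta$ and $\xi$ have the same
range, there is nothing to invert or extend. A single one-sided inequality
suffices, and it involves no lower bound on $|Q'|$, so the degenerate case
needs no separate method. The two arguments are related by duality: under
\eqref{strict}, the primitive of $Q$ used below is the Legendre transform of
the Casimir density.

The ingredients have precedents. G.~I.~Taylor \cite{GI} explained Rayleigh's
linear criterion through particle displacements, and Dritschel \cite{D}
bounded the displacement of vorticity contours by means of the impulse.
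Bounds on particle motion are deduced from Eulerian stability in \cite{E}; we
argue in the opposite direction. Inequality \eqref{point} is standard in
convex analysis. Integrating such an inequality against two maps with the same
distribution is the device in Ambrosio's stability estimate for optimal
transport maps, reported in \cite{G}.

\section{Surfaces of revolution}\label{c2}

We collect the facts about $M$ and \eqref{euler} that will be needed. No
curvature hypothesis is made here. Let $R_\tau$ be rotation through the angle
$\tau$ about the $x_3$-axis, $X$ its generator, and $d\mu$ the area element.

\subsection{The functions $\xi$ and $\chi$}\label{c2s1}

Since $M$ is simply connected, each divergence-free field $v$ has the form
$J\nabla g$, with $\rot v=\Delta g$. The elliptic estimate for $\Delta$ gives
\beq
C^{-1}\|v\|_{H^1}\le\|\rot v\|\le C\|v\|_{H^1}.
\label{ell}
\eeq
As $\dv X=0$, we can fix $\xi\in C^\infty(M)$ with $J\nabla\xi=-X$. Then
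\beq
u=J\nabla f\ \Longrightarrow\
\nabla_u\xi=-\langle\nabla f,J\nabla\xi\rangle=Xf.
\label{uxi}
\eeq

Let $\sigma$ be arc length along a meridian, measured from the lower pole, and
let $\rho(\sigma)$ be the distance to the axis. Then $d\xi/d\sigma=\rho$ and
$\chi=-d\rho/d\sigma$, and the Gauss curvature is
$K=-\rho^{-1}d^2\rho/d\sigma^2$. Hence
\beq
\nabla\chi=K\nabla\xi.
\label{gauss}
\eeq

Because $\xi$ increases strictly along meridians, any smooth zonal function
$h$ equals $H(\xi)$ for a continuous function $H$ on the interval $\xi(M)$.
In the interior, $H$ is smooth and $H'=\rho^{-1}dh/d\sigma$. This is bounded,
since at each pole $dh/d\sigma$ vanishes and $\rho$ has a simple zero. In
particular, the function $Q$ in \eqref{profile} satisfies
\beq
\Lambda:=\sup|Q'|<\infty.
\label{Lam}
\eeq

\subsection{Conservation laws}\label{c2s2}

The identity $\nabla_uu=wJu+\frac12\nabla|u|^2$ turns \eqref{euler} into
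\beq
\frac{\pa u}{\pa t}+qJu=-\nabla\Bigl(p+\frac12|u|^2\Bigr).
\label{lamb}
\eeq
Pairing with $u$ shows that $\|u(t)\|$ is constant. Since
$\rot(qJu)=\dv(qu)=\nabla_uq$, applying $\rot$ gives
\beq
\frac{\pa q}{\pa t}+\nabla_uq=0.
\label{vort}
\eeq
For a zonal field $u_*$ we have $\nabla_{u_*}Q(\xi)=0$. So $Q(\xi)Ju_*$ is a
gradient, and $u_*$ is indeed stationary.

A solution $u$ is continuous in time with values in $C^1$. It therefore
generates a flow $\Phi_t$ of area-preserving $C^1$ diffeomorphisms, and
\eqref{vort} says that
\beq
q(t)\circ\Phi_t=q_0,\qquad\text{where }\ q_0=q(0).
\label{transport}
\eeq

\begin{proposition}\label{p2}
Let $\eta=\xi\circ\Phi_t$. For every continuous function $P$ on $\xi(M)$,
\beq
\int_M\bigl[P(\eta)-P(\xi)\bigr]\,d\mu=0,\qquad
\int_M q_0\,(\eta-\xi)\,d\mu=0.
\label{two}
\eeq
\end{proposition}

\demo
The first identity holds because $\Phi_t$ preserves area. For the second,
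write $u=J\nabla f$. By \eqref{transport} and \eqref{uxi},
$$
\frac{d}{dt}\int_M q_0\,(\xi\circ\Phi_t)\,d\mu
=\int_M q\,\nabla_u\xi\,d\mu
=\int_M(\Delta f-\Omega\chi)\,Xf\,d\mu.
$$
The last integral vanishes, since $X$ is skew-adjoint, commutes with $\Delta$,
and annihilates $\chi$.
\qed

The second identity is the conservation of angular momentum (compare
\cite[\S3.3]{T}), expressed in terms of particles.

\section{Stability of zonal solutions}\label{c3}

Fix a smooth zonal function $f_*$, and let $u_*$, $w_*$, $Q$ and $\Lambda$ be
as in \eqref{profile} and \eqref{Lam}. The stability theorem is proved in
\S\ref{c3s1}. In \S\ref{c3s2} we apply it to $u_*=0$ and discuss constants.

\subsection{The stability estimate}\label{c3s1}

\begin{theorem}\label{main}
Assume $Q$ is monotone. Let $u$ solve \eqref{euler}, and set
$\delta=\|w(0)-w_*\|$. Then, for all $t$,
\beq
\|w(t)-w_*\|\le\delta+2\bigl(\Lambda\|\xi\|\,\delta\bigr)^{1/2}.
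\label{holder}
\eeq
If $|Q'|\ge b>0$, then also
\beq
\|w(t)-w_*\|\le\Bigl(1+\frac{2\Lambda}{b}\Bigr)\delta.
\label{lip}
\eeq
In either case, $u_*$ is stable in $H^1(M)$.
\end{theorem}

\demo
Changing the signs of both $Q$ and $q_0$ affects neither \eqref{two} nor the
norms below, so we may assume $0\le Q'\le\Lambda$. Let $P$ be a primitive of
$Q$. For $\alpha,\beta\in\xi(M)$, in either order,
\beq
\begin{aligned}
\bigl(Q(\beta)-Q(\alpha)\bigr)^2
&=2\int_\alpha^\beta\bigl(Q(y)-Q(\alpha)\bigr)Q'(y)\,dy\\
&\le2\Lambda\bigl[P(\beta)-P(\alpha)-Q(\alpha)(\beta-\alpha)\bigr],
\end{aligned}
\label{point}
\eeq
because $Q(y)-Q(\alpha)$ has the sign of $\beta-\alpha$ along the path of
integration. Take $\alpha=\xi$ and $\beta=\eta$, and integrate over $M$. By
\eqref{two}, and since $q_0-Q(\xi)=w(0)-w_*$,
\beq
\|Q(\eta)-Q(\xi)\|^2
\le2\Lambda\int_M\bigl(q_0-Q(\xi)\bigr)(\eta-\xi)\,d\mu
\le2\Lambda\delta\,\|\eta-\xi\|.
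\label{key}
\eeq
On the other hand, \eqref{transport} gives
$(w(t)-w_*)\circ\Phi_t=q_0-Q(\eta)$, so
$$
\|w(t)-w_*\|\le\delta+\|Q(\eta)-Q(\xi)\|.
$$
Inserting $\|\eta-\xi\|\le2\|\xi\|$ in \eqref{key} yields \eqref{holder}.
Inserting $\|\eta-\xi\|\le b^{-1}\|Q(\eta)-Q(\xi)\|$ yields \eqref{lip}.
Stability in $H^1$ follows from \eqref{ell}, applied to $u-u_*$.
\qed

This contains \cite[Theorem 4.1.1]{T}. It also covers strictly monotone
profiles whose derivative has zeros, and profiles that are constant on bands.

\subsection{Further results on stability}\label{c3s2}

Write $w_*=W(\xi)$. By \eqref{gauss}, $Q'=W'-\Omega K$. If $K>0$, then
\eqref{strict} therefore holds for all large $|\Omega|$. When $w_*=0$, the
ratio $\Lambda/b$ does not depend on $\Omega$ at all, and we obtain a bound
for arbitrary solutions.

\begin{corollary}\label{enst}
Assume $K>0$. For every $\Omega$, every solution of \eqref{euler} satisfies
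\beq
\|w(t)\|\le\Bigl(1+2\,\frac{\max K}{\min K}\Bigr)\|w(0)\|.
\label{unif}
\eeq
\end{corollary}

\demo
For $\Omega\ne0$, apply \eqref{lip} with $f_*=0$, $\Lambda=|\Omega|\max K$ and
$b=|\Omega|\min K$. For $\Omega=0$, use \eqref{transport}.
\qed

\remark
If $Q'\ge b>0$, the bracket in \eqref{point} is at least $b(\beta-\alpha)^2/2$.
The computation in \eqref{key} then gives $\|\eta-\xi\|\le2\delta/b$. In the
setting of Corollary \ref{enst}, with $\Omega\ne0$, this reads
$$
\|\xi\circ\Phi_t-\xi\|\le\frac{2\|w(0)\|}{|\Omega|\min K}.
$$
So fast rotation keeps particles near their initial parallels, in mean square,
for all time.

\remark
The constant in \eqref{lip} is larger than the constant $(\Lambda/b)^{1/2}$
given by the method of \cite{MS}. The latter also follows from \eqref{two}.
Suppose $0<b\le Q'\le\Lambda$. Fix $x\in M$ and let $g(y)=Q(y)-q_0(x)$. Then
\beq
\int_\alpha^\beta g(y)\,dy\ge\frac{g(\beta)^2}{2\Lambda}-\frac{g(\alpha)^2}{2b}.
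\label{sharp}
\eeq
Indeed, for $\alpha\le\beta$, let $F(z)$ equal $z^2/2\Lambda$ for $z\ge0$ and
$z^2/2b$ for $z\le0$, and integrate $(F\circ g)'\le g$. For $\alpha>\beta$,
interchange $b$ and $\Lambda$ in $F$, so that $(F\circ g)'\ge g$. Now take
$\alpha=\xi(x)$ and $\beta=\eta(x)$. By \eqref{two}, the left side of
\eqref{sharp} has integral zero over $M$. Hence
$\|w(t)-w_*\|^2\le(\Lambda/b)\,\delta^2$.

\section{Time averages}\label{c4}

In this section we assume $K>0$. For $S\ge0$ and $T>0$ with $S+T<T_*$, put
$$
\Av u=\frac1T\int_S^{S+T}u(t)\,dt.
$$
Define the zonal projection on functions and on divergence-free fields by
$$
\Pi g=\frac1{2\pi}\int_0^{2\pi}g\circ R_\tau\,d\tau,\qquad
\Pi(J\nabla g)=J\nabla\Pi g.
$$
Fix $\theta\in(0,1)$ and set $m=1/(1-\theta)$. We write $H^{k,m}$ for the
$L^m$-Sobolev space of order $k$. Constants depend only on $M$ and $\theta$.
We bound $u(t)$ in $L^{2m}$ in \S\ref{c4s1}, and estimate $(I-\Pi)\Av u$ in
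\S\ref{c4s2}.

\subsection{Bounds on the velocity}\label{c4s1}

The following standard inequality takes the place of the interpolation with
$\operatorname{bmo}$ in \cite{T}.

\begin{lemma}\label{interp}
For $f\in C^2(M)$, we have
$\|\nabla f\|_{L^\infty}^2\le C\|\nabla f\|\,\|\Delta f\|_{L^\infty}$.
\end{lemma}

\demo
There is $r_0>0$ such that each point of $M$ is the center of an isothermal
coordinate disk $|z|\le r_0$, with uniform upper and lower bounds on the
conformal factor. In such a disk let $g=\pa f/\pa z$, so that
$|\pa g/\pa\bar z|\le C\|\Delta f\|_{L^\infty}$. By the Cauchy--Pompeiu
formula, $g(0)$ differs from the mean of $g$ over the circle $|z|=r$ by at most
$Cr\|\Delta f\|_{L^\infty}$. Averaging over circles, the same holds for the
mean over the disk $|z|<r$. The Cauchy--Schwarz inequality then gives
$$
\|\nabla f\|_{L^\infty}\le
C\bigl(r^{-1}\|\nabla f\|+r\|\Delta f\|_{L^\infty}\bigr),\qquad 0<r\le r_0.
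$$
For nonconstant $f$, choose $r^2=c\|\nabla f\|/\|\Delta f\|_{L^\infty}$. By
\eqref{ell}, $r\le r_0$ if $c=c(M)$ is small enough.
\qed

\begin{proposition}\label{vel}
Every solution satisfies $\|u(t)\|_{L^{2m}}^2\le CE$, where
\beq
E=\min\Bigl\{\|u(0)\|^{2-\theta}
\bigl(\|w(0)\|_{L^\infty}+2|\Omega|\bigr)^\theta,\ \|w(0)\|^2\Bigr\}.
\label{E}
\eeq
\end{proposition}

\demo
H\"older's inequality and Lemma \ref{interp} give
$$
\|u\|_{L^{2m}}^2\le\|u\|^{2-2\theta}\|u\|_{L^\infty}^{2\theta}
\le C\|u\|^{2-\theta}\|w\|_{L^\infty}^\theta.
$$
Here $\|u(t)\|=\|u(0)\|$, and
$\|w(t)\|_{L^\infty}\le\|w(0)\|_{L^\infty}+2|\Omega|$ by \eqref{transport} and
$|\chi|\le1$. This is the first bound. The second follows from the embedding
$H^1\subset L^{2m}$, together with \eqref{ell} and \eqref{unif}.
\qed

\subsection{The non-zonal part of a time average}\label{c4s2}

As in \cite{CM,T}, we average the equation in time and solve for the Coriolis
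term. Formula \eqref{gauss} lets us do this directly on the stream function.

\begin{theorem}\label{avg}
Assume $K>0$ and $\Omega\ne0$. With $E$ as in \eqref{E}, every solution of
\eqref{euler} satisfies
\beq
\|(I-\Pi)\Av u\|_{H^{-3,m}}\le\frac{C}{|\Omega|}
\Bigl\{T^{-1}\|u(S+T)-u(S)\|_{H^{-1,m}}+E\Bigr\}.
\label{avgest}
\eeq
\end{theorem}

\demo
Write $u=J\nabla f$ and $g=\Av f$. By \eqref{gauss} and \eqref{uxi},
$\rot(\chi Ju)=\nabla_u\chi=KXf$. Also $\nabla_uu=\dv(u\otimes u)$. Applying
$\rot$ to \eqref{euler} and averaging in time, we get
$$
\Omega KXg=\rot\Bigl[\frac{u(S+T)-u(S)}{T}+\dv\Av(u\otimes u)\Bigr].
$$
The function $1/K$ is smooth, and $\|u\otimes u\|_{L^m}\le CE$ by Proposition
\ref{vel}. So $\|Xg\|_{H^{-2,m}}$ is bounded by the right side of
\eqref{avgest}. Next, as in \cite[\S3.2]{T}, integration by parts gives
$$
g-\Pi g=\frac1{2\pi}\int_0^{2\pi}(\tau-\pi)\,(Xg)\circ R_\tau\,d\tau.
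$$
Rotations preserve the norm $\|(1-\Delta)^{-1}\cdot\|_{L^m}$ of $H^{-2,m}$.
Therefore
$$
\|(I-\Pi)\Av u\|_{H^{-3,m}}\le C\|g-\Pi g\|_{H^{-2,m}}\le C\|Xg\|_{H^{-2,m}},
$$
which proves \eqref{avgest}.
\qed

\remark
With the first entry of \eqref{E}, estimate \eqref{avgest} is
\cite[Proposition 3.2.3]{T}. The second entry does not involve $\Omega$, and
$\|u(t)\|_{H^{-1,m}}\le C\|u(t)\|=C\|u(0)\|$. So for fixed initial data the left
side of \eqref{avgest} is $O(|\Omega|^{-1})$, uniformly in $S\ge0$ and $T\ge1$.
This is the rate found in \cite{CM} for $S^2$, in a stronger norm but on a
bounded time interval. Finally, take $m=2$ and interpolate with the $H^1$ bound
from \eqref{unif}. This gives $\|(I-\Pi)\Av u\|=O(|\Omega|^{-1/4})$ in the
energy norm, with the same uniformity.

\end{document}
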